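\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\st}{st}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
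\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Groups without Computable Orders]{Finitely Presented and Nilpotent Groups\\ without Computable Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely presented bi-orderable group with solvable word problem, and a computable torsion-free nilpotent group of class two, neither of which is isomorphic to a computable group with a computable left-order. The second example answers a question of Darbinyan about metabelian groups. For finitely generated metabelian groups we show that his question has the opposite answer. The first example comes from a version of Higman's embedding theorem for bi-orderable groups. That theorem also shows that every non-empty $\Pi^0_1$ class is Medvedev equivalent to the set of left-orders of a finitely presented group with solvable word problem, and likewise for bi-orders.
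\end{abstract}

\maketitle

\section{Introduction}

A linear order on a group is a left-order if it is preserved by multiplication on the left, and a bi-order if it is preserved by multiplication on both sides. See \cite{CR} for background. We are interested in how hard it is to order a computable group when we are free to change its presentation.

Downey and Kurtz \cite{DK} built a computable torsion-free abelian group with no computable order. By results of Dobritsa \cite{Dob} and Solomon \cite{Sol}, every computable torsion-free abelian group nevertheless has some presentation with a computable order. Downey and Kurtz asked whether the same holds for all orderable computable groups (see \cite{DR}). Harrison-Trainor \cite{HT} showed that it does not: some computable left-orderable group has no presentation with a computable left-order. Darbinyan \cite{Dar} then found an example which is bi-orderable, two-generated, and solvable of derived length three. Using work of Bludov and Glass \cite{BG09}, he also obtained a finitely presented example which is left-orderable. He asked about the remaining derived length:

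\begin{question}[Darbinyan \cite{Dar}]\label{q}
Does every computable bi-orderable metabelian group have a presentation with a computable bi-order?
\end{question}

We give an example which is both finitely presented and bi-orderable, and an example which answers Question \ref{q}. The left-orders of a computable group form a $\Pi^0_1$ class, as do the bi-orders. So if there is an order of either kind, then every PA degree computes one. In our examples no other degree does, whichever copy of the group is used.

\begin{theorem}\label{thm:fp}
There is a finitely presented bi-orderable group with solvable word problem which has no presentation with a computable left-order. A Turing degree computes a left-ordered copy of this group if and only if it is a PA degree.
\end{theorem}

\begin{theorem}\label{thm:nil}
There is a computable bi-orderable nilpotent group of class two which has no presentation with a computable left-order. A Turing degree computes a left-ordered copy of this group if and only if it is a PA degree.
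\end{theorem}

By the result on abelian groups, class two is the least possible. For finitely generated groups the answer to Question \ref{q} is positive, so among these Darbinyan's derived length three is the least possible. The case of free metabelian groups is due to Wang \cite{Wang}.

\begin{theorem}\label{thm:metab}
Let $\cG$ be a finitely generated metabelian group. If $\cG$ is left-orderable then it has a computable left-order, and if $\cG$ is bi-orderable then it has a computable bi-order.
\end{theorem}

For finitely presented groups we can say exactly how hard the ordering problem can be.

\begin{theorem}\label{thm:classes}
Let $P \subseteq 2^\omega$ be a non-empty $\Pi^0_1$ class. There is a finitely presented group with solvable word problem whose set of left-orders is Medvedev equivalent to $P$. There is also one whose set of bi-orders is Medvedev equivalent to $P$.
\end{theorem}

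Thus a set of degrees consists of the degrees computing a left-ordered copy of some finitely presented left-orderable group with solvable word problem if and only if it consists of the degrees computing a member of some non-empty $\Pi^0_1$ class. The same is true for bi-orders.

Our strategy for Theorems \ref{thm:fp} and \ref{thm:classes} is to code into the orders of one fixed presentation of a group, and then to apply the following embedding theorem.

\begin{theorem}\label{thm:emb}
Let $\cC$ be a countable group given by a computably enumerable set of generators and relations. Then $\cC$ embeds in a finitely presented group $\cE$ in such a way that every left-order on $\cC$ extends to a left-order on $\cE$, and every bi-order on $\cC$ extends to a bi-order on $\cE$.

If $\cC$ is a computable group, then we can also arrange that $\cE$ has solvable word problem, that the embedding is computable, and that the extensions are uniformly computable from the given orders.
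\end{theorem}

In particular, a finitely generated group embeds in a finitely presented bi-orderable group if and only if it is bi-orderable and recursively presented. The closest earlier results are due to Bludov and Glass. They proved the analogue of Higman's theorem for one-sided orders \cite{BG09}, and they constructed a finitely presented bi-orderable group with unsolvable word problem \cite{BG12}. Our proof starts from an ordinary Higman embedding, whose target need not be orderable, and uses it only to define an action on an ordered set.

We do not know whether a group as in Theorem \ref{thm:fp} can also be solvable.

\section{Notation}\label{sec:notation}

Groups are written with calligraphic letters, $\cF(\Omega)$ is the free group on $\Omega$, and $[g,h]=ghg^{-1}h^{-1}$. A finitely generated group with solvable word problem is regarded as a computable group in the usual way. Any $X$-computable copy of it is $X$-computably isomorphic to this one, so $X$ computes an ordered copy if and only if $X$ computes an order on the usual presentation.

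Two subsets of $2^\omega$ are Medvedev equivalent if the members of each uniformly compute members of the other. A degree is PA if it computes a member of every non-empty $\Pi^0_1$ class in $2^\omega$. Equivalently, it computes a function $f\colon\omega\to\{0,1\}$ with $f(i)\neq\varphi_i(i)$ whenever $\varphi_i(i)$ converges; see \cite{DH}.

We use three standard ways of ordering groups \cite{CR}, all of them effective.
\begin{enumerate}
\item If $\cN$ is normal in $\cG$, and $\cN$ and $\cG/\cN$ are left-ordered, then the \emph{lexicographic} left-order on $\cG$ makes $g$ positive if its image in $\cG/\cN$ is positive or if $g$ is a positive element of $\cN$. This is a bi-order if both given orders are bi-orders and conjugation by $\cG$ preserves the order on $\cN$.
\item A direct sum of ordered groups over a linearly ordered index set is ordered \emph{lexicographically}, by the non-trivial coordinate of least index.
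\item If $\Omega$ is linearly ordered, then $\cF(\Omega)$ has the \emph{Magnus bi-order}. Embed $\cF(\Omega)$ in the non-commutative power series over $\ZZ$ by $x\mapsto 1+Z_x$, and list the monomials by degree and then lexicographically. Then $w$ is positive if the first non-zero coefficient of $w-1$ is positive. This order is computable from the order on $\Omega$, and it is preserved by all order-preserving permutations of $\Omega$.
\end{enumerate}

\section{The Constructions}

In this section we prove Theorems \ref{thm:fp}, \ref{thm:nil}, and \ref{thm:classes}. We assume Theorem \ref{thm:emb}, which is proved in the next section.

We begin with a familiar abelian group; compare \cite{DK,HS,Dar}. Let $\cM$ be the abelian group with generators $a_i,b_i$ for $i\in\omega$ and relations
\begin{align*}
b_i&=t a_i &&\text{if $\varphi_i(i)$ converges at exactly stage $t\geq 1$, with value $0$,}\\
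b_i&=-t a_i &&\text{if $\varphi_i(i)$ converges at exactly stage $t\geq 1$, with value $1$.}
\end{align*}

\begin{lemma}\label{lem:M}
$\cM$ is a computable torsion-free abelian group. Any degree which computes an order on this presentation of $\cM$ is PA.
\end{lemma}
\begin{proof}
$\cM$ is the direct sum of the groups $\langle a_i,b_i\rangle$, each of which is $\ZZ$ or $\ZZ^2$. A non-trivial equation $ma_i+nb_i=0$ can only hold because of a relation with $t\leq|m|$, so we can decide whether it holds. Given an order, let $f(i)=1$ if $a_i$ and $b_i$ have the same sign, and $f(i)=0$ otherwise. Then $f(i)\neq\varphi_i(i)$ whenever $\varphi_i(i)$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fp}]
Apply Theorem \ref{thm:emb} to $\cM$. The resulting group $\cE$ is finitely presented and bi-orderable, and has solvable word problem. If $X$ computes a left-ordered copy of $\cE$, then it computes a left-order on $\cE$, and hence an order on $\cM$. So $X$ has PA degree. Conversely, every PA degree computes a bi-order on $\cE$.
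\end{proof}

For Theorem \ref{thm:nil} we cannot use finite generation to locate $\cM$ in an arbitrary copy. Instead we locate it by solving commutator equations, in the spirit of Mal'cev's interpretation of a ring in its Heisenberg group.

\begin{proof}[Proof of Theorem \ref{thm:nil}]
Let $m_0,m_1,\ldots$ be a computable list of the elements of $\cM$. Let $\cU$ be free abelian on $u_0,u_1,\ldots$, and let $\cV$ be the direct sum of $\cM$ and the free abelian group on $e_0,e_1,\ldots$. Define homomorphisms $f_0,f_1,f_2\colon\cU\to\cV$ by
\[ f_0(u_n)=e_n,\qquad f_1(u_n)=e_{n+1},\qquad f_2(u_n)=m_n. \]
The three automorphisms $(u,v)\mapsto(u,v+f_j(u))$ of $\cU\oplus\cV$ commute. Let
\[ \cG=(\cU\oplus\cV)\rtimes\ZZ^3, \]
where the basis $s_0,s_1,s_2$ of $\ZZ^3$ acts by these automorphisms. This group is computable and non-abelian. The subgroup $\cV$ is central and torsion-free, and $\cG/\cV$ is free abelian. So $\cG$ is nilpotent of class two and bi-orderable, and every PA degree computes a bi-order on it.

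If $g\in\cG$ has $\cU$-coordinate $u$, then $[s_j,g]=f_j(u)$. Since $f_0$ is injective,
\[ [s_0,g]=e_n \quad\Longrightarrow\quad [s_1,g]=e_{n+1}\ \text{ and }\ [s_2,g]=m_n, \]
and $g=u_n$ satisfies the equation on the left. Suppose that $X$ computes a left-ordered copy of $\cG$. Fix an isomorphism to this copy, and take the images of $s_0,s_1,s_2,e_0$ as parameters. Having found the image of $e_n$, search the copy for a solution of $[s_0,g]=e_n$. This gives the images of $e_{n+1}$ and $m_n$. Thus $X$ computes an embedding of $\cM$ into the copy, and hence an order on $\cM$. By Lemma \ref{lem:M}, $X$ has PA degree.
\end{proof}

Now fix a computable tree $T\subseteq 2^{<\omega}$ whose set of paths $P$ is non-empty. We code $P$ first into left-orders and then into bi-orders.

\begin{lemma}\label{lem:left}
There is a computable group whose set of left-orders is Medvedev equivalent to $P$.
\end{lemma}
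\begin{proof}
Let $\cA$ be the additive group of locally constant functions $2^\omega\to\ZZ$. It has a computable order: list the eventually zero sequences, and use the first non-zero value of a function on this list. Let $x_\sigma$ be the characteristic function of the set of extensions of $\sigma$, and let $z$ be the constant function $1$. For $\sigma\notin T$, computably choose a sequence $p_\sigma$ which extends $\sigma$ and a sequence $q_\sigma$ which does not, and put
\[ r_\sigma(f)=f-2\bigl(f(p_\sigma)-f(q_\sigma)\bigr)x_\sigma. \]
This automorphism of $\cA$ has order two, fixes $z$, and negates $x_\sigma$. So there is a group $\langle\cA,y_\sigma\rangle$ containing $\cA$ with index two in which $y_\sigma$ acts by $r_\sigma$ and $y_\sigma^2=z$. Let $\cC$ be the free product of these groups, amalgamated over $\cA$. Each element is uniquely of the form $f y_{\sigma_1}\cdots y_{\sigma_n}$ with $f\in\cA$ and $\sigma_i\neq\sigma_{i+1}$. Hence $\cC$ is computable, and $\cC/\cA$ is a free product of groups of order two.

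Suppose that we are given a left-order on $\cC$. After possibly reversing it, $z$ is positive. For $\sigma\notin T$ and $n\in\ZZ$ we have $(x_\sigma^n y_\sigma)^2=z$. So $x_\sigma^ny_\sigma$ and $y_\sigma$ are positive, and therefore so is their product $x_\sigma^n z$. In additive notation, $nx_\sigma<z$ for all $n$. It follows that every string with $2^{|\sigma|}x_\sigma\geq z$ is on $T$. The empty string satisfies this inequality. If $\sigma$ satisfies it, then so does $\sigma0$ or $\sigma1$, because $x_\sigma=x_{\sigma0}+x_{\sigma1}$. Thus the order uniformly computes a member of $P$.

Conversely, let $X\in P$. Since $x_\sigma(X)=0$ for $\sigma\notin T$, there is a homomorphism $e\colon\cC\to\ZZ$ with $e(f)=2f(X)$ and $e(y_\sigma)=1$. Its kernel maps into the subgroup of $\cC/\cA$ consisting of the words of even length. That subgroup is free, with basis the images of $y_{\sigma_0}y_\sigma$ for one fixed $\sigma_0$ and all $\sigma\neq\sigma_0$, so it has a computable order. Ordering lexicographically along the series $\cC\geq\ker e\geq\cA\cap\ker e\geq 1$ gives a left-order which is uniformly computable from $X$.
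\end{proof}

The next construction adapts the coding of $\Pi^0_1$ classes into the orderings of a field by Metakides and Nerode \cite{MN}.

\begin{lemma}\label{lem:bi}
There is a computable group whose set of bi-orders is Medvedev equivalent to $P$.
\end{lemma}
\begin{proof}
Let $p_0,p_1,\ldots$ be the primes, let $k_n=\QQ(\sqrt{p_0},\ldots,\sqrt{p_{n-1}})$, and let $k=\bigcup_n k_n$. For $X\in2^\omega$ let $\chi_X\colon k\to\RR$ be the embedding which sends $\sqrt{p_i}$ to $(-1)^{X(i)}\sqrt{p_i}$. For $\sigma\notin T$ of length $n$, let
\[ w_\sigma=\Bigl\lfloor\sum_{i<n}\sqrt{p_i}\Bigr\rfloor-\sum_{i<n}(-1)^{\sigma(i)}\sqrt{p_i}. \]
Then $\chi_X(w_\sigma)$ is negative if $X$ extends $\sigma$, and positive otherwise. Call the elements $w_\sigma$ and $p_i+\sqrt{p_i}$ \emph{multipliers}. Let $\cC=k\rtimes\cQ$, where $\cQ$ is free abelian with one generator for each multiplier, acting on the additive group of $k$ by multiplication. This group is computable.

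If $X\in P$, then $\chi_X$ makes every multiplier positive. So the order on $k$ induced by $\chi_X$, together with a computable order on $\cQ$, gives a bi-order on $\cC$ uniformly from $X$.

Conversely, take a bi-order on $\cC$, reversed if necessary so that $1\in k$ is positive. Let $X(i)=0$ if and only if $\sqrt{p_i}$ is positive in this order. Fix $n$. Since $k_n$ has finite dimension over $\QQ$, it has a largest proper convex subgroup. By H\"older's theorem applied to the quotient, there is a non-zero $\QQ$-linear map $\ell\colon k_n\to\RR$ which is non-negative on positive elements, and it is unique up to a positive scalar. So for each multiplier $w\in k_n$ there is $\chi(w)>0$ such that
\[ \ell(wx)=\chi(w)\ell(x)\quad\text{for all $x\in k_n$}. \]
The set of $w\in k_n$ for which such an identity holds with some real $\chi(w)$ is a $\QQ$-subalgebra, and $\chi$ is a ring homomorphism on it. It contains $\sqrt{p_i}$ for $i<n$, so it is all of $k_n$. Hence $\ell=\ell(1)\chi$ with $\ell(1)>0$, and the order on $k_n$ is the one induced by the field embedding $\chi$. Thus $\chi$ is the restriction of $\chi_X$, and $\chi_X(w_\sigma)>0$ for each $\sigma\notin T$ of length $n$. As $n$ was arbitrary, $X\in P$.
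\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
Apply Theorem \ref{thm:emb} to the groups of Lemmas \ref{lem:left} and \ref{lem:bi}. Restriction and extension of orders are both uniformly computable.
\end{proof}

\section{\texorpdfstring{The Proof of Theorem \ref{thm:emb}}{The Proof of the Embedding Theorem}}

We will use two lemmas on extending orders, whose proofs are postponed to Section \ref{sec:free}. For a group $\cS$ and $g\in\cS$, let $\lambda_g$ be the automorphism of $\cS*\langle s\rangle$ which fixes $\cS$ pointwise and sends $s$ to $sg$. Note that $\lambda_g\lambda_h=\lambda_{gh}$.

\begin{lemma}\label{lem:lambda}
Every left-order on $\cS$ extends to a left-order on $\cS*\langle s\rangle$. Every bi-order on $\cS$ extends to a bi-order on $\cS*\langle s\rangle$ which is preserved by each $\lambda_g$, and by each automorphism that fixes $s$ and restricts to an order-preserving automorphism of $\cS$. If $\cS$ is computable, the extensions are uniformly computable from the given orders.
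\end{lemma}

\begin{definition}
An \emph{ordered pair} $(\cK,\cL)$ consists of a bi-ordered group $\cK$, a subgroup $\cL$, and a linear order on the set $\cK/\cL$ of left cosets which is preserved by $\cK$. It is \emph{computable} if $\cK$, its bi-order, and the relation $k\cL\leq k'\cL$ are computable.
\end{definition}

\begin{lemma}\label{lem:induce}
Let $(\cK,\cL)$ be an ordered pair, let $\cL$ act on a group $\cS$ by automorphisms, and let
\[ \cE=\cK*_{\cL}(\cS\rtimes\cL). \]
Every left-order on $\cS$ extends to a left-order on $\cE$, and every $\cL$-invariant bi-order on $\cS$ extends to a bi-order on $\cE$. If the pair, the group $\cS$, and the action are computable, then so are $\cE$ and the inclusion of $\cS$, and the extensions are uniformly computable from the given orders.
\end{lemma}

We apply these lemmas twice. The first application makes the group finitely generated.

\begin{lemma}\label{lem:fg}
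Theorem \ref{thm:emb} holds with ``finitely generated and recursively presented'' in place of ``finitely presented''.
\end{lemma}
\begin{proof}
List the generators of $\cC$ as $c_n$, $n\in\ZZ$, allowing repetitions. If $\cC$ is computable, use a computable list of its elements. Let $\cK=\cF(a,b)$ and let $\cL$ be the normal closure of $a$. Since $\cK/\cL\cong\ZZ$, this is a computable ordered pair. The group $\cL$ is free on the elements $a_n=b^nab^{-n}$. Let $a_n$ act on $\cS=\cC*\langle s\rangle$ by $\lambda_{c_n}$. Then $\cK*_\cL(\cS\rtimes\cL)$ is recursively presented, and it is generated by $a,b,s$ because $c_n=s^{-1}a_nsa_n^{-1}$. The remaining assertions follow from Lemmas \ref{lem:lambda} and \ref{lem:induce}.
\end{proof}

So it is enough to prove Theorem \ref{thm:emb} for a finitely generated recursively presented group $\cG$. By the \emph{computable case} we mean the case where $\cG$ has solvable word problem.

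By Higman's theorem \cite{Hig}, $\cG$ embeds in a finitely presented group $\cH$. In the computable case we use a refinement due to Birget, Ol'shanskii, Rips, and Sapir \cite[Theorem 1.1]{BORS}: if the word problem of $\cG$ is solvable in time at most $\tau(n)$, where $\tau^4$ is superadditive, then $\cH$ can be chosen to have an isoperimetric function equivalent to $n^2\tau(n^2)^4$, with $\cG$ undistorted in $\cH$. We may take $\tau$ computable, and then $\cH$ has solvable word problem. Since $\cG$ is undistorted, membership in $\cG$ can be decided in $\cH$ by a finite search.

Write $\cH=\langle Y\mid R\rangle$ with $Y$ and $R$ finite, where a subset $Y_0\subseteq Y$ generates $\cG$. Put $\cF=\cF(Y)$ and $\cF_0=\cF(Y_0)$, and let $\langle\!\langle R\rangle\!\rangle$ be the normal closure of $R$ in $\cF$. Then
\[ \cG=\cF_0/\cN,\qquad\text{where }\cN=\cF_0\cap\langle\!\langle R\rangle\!\rangle. \]

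Our first step is to express $\cN$ by an equation between homomorphisms into a bi-orderable group. This uses Mihailova's fibre product \cite{Mih}. Let $\cD$ be the free group on letters $d_y$ for $y\in Y$ and $d_r$ for $r\in R$. Define $\rho,\rho'\colon\cD\to\cF$ by
\[ \rho(d_y)=\rho'(d_y)=y,\qquad \rho(d_r)=r,\qquad\rho'(d_r)=1. \]
Let $\kappa\colon\cF\to\cF_0$ be the retraction which kills $Y\setminus Y_0$, and let $\theta=\kappa\rho$. Let $\cB=\cF\times\cF$, with a computable bi-order, and define $\alpha,\beta\colon\cD\to\cB$ by
\[ \alpha(d)=(\rho(d),\rho'(d)),\qquad\beta(d)=(\theta(d),1). \]
Finally, let
\[ \cA=\{d\in\cD:\alpha(d)=\beta(d)\},\qquad O=\{\alpha(d)\beta(d)^{-1}:d\in\cD\}. \]

\begin{lemma}\label{lem:eq}
$\theta(\cA)=\cN$. In the computable case, $O$ is a computable subset of $\cB$.
\end{lemma}
\begin{proof}
The kernel of $\rho'$ is the normal closure of the letters $d_r$, and $\rho$ is onto. So $\rho(\ker\rho')=\langle\!\langle R\rangle\!\rangle$. Now $d\in\cA$ if and only if $\rho'(d)=1$ and $\rho(d)\in\cF_0$. Hence $\theta(\cA)=\rho(\cA)=\cN$.

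It also follows that $\alpha(\cD)$ is the set of pairs $(u,w)$ such that $u=w$ in $\cH$. So $O$ consists of the pairs $(u\kappa(u)^{-1},w)$ with $u=w$ in $\cH$. We claim that $(v,w)\in O$ if and only if $\kappa(v)=1$ and $v^{-1}w$ represents an element of $\cG$. If $v=u\kappa(u)^{-1}$ with $u=w$ in $\cH$, then $\kappa(v)=1$ and $v^{-1}w=\kappa(u)$ in $\cH$. Conversely, if $\kappa(v)=1$ and $v^{-1}w$ is equal in $\cH$ to $f\in\cF_0$, take $u=vf$. This proves the claim, and in the computable case the condition is decidable.
\end{proof}

Next we build an ordered pair; the construction is related to those of \cite{Mil,BG12}. The group $\cQ=\cD\times\cB$ acts on the set $\cB$ by
\[ (d,b)\cdot c=b\,c\,\beta(d)^{-1}. \]
This action is transitive, and it preserves the bi-order of $\cB$. The stabilizer of $1$ is $\{(d,\beta(d)):d\in\cD\}$. Let $\cF(\cB)$ be the free group on letters $t_c$ for $c\in\cB$, and let
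\[ \cK=\cF(\cB)\rtimes\cQ,\qquad qt_cq^{-1}=t_{q\cdot c}. \]
Write $t=t_1$ and $\tilde d=(d,\alpha(d))$, and let $\tilde\cD=\{\tilde d:d\in\cD\}$. Let $\cL$ be the subgroup of $\cK$ generated by $\tilde\cD$ and $t$.

\begin{lemma}\label{lem:pair}
$\cK$ is finitely presented, and $\cL$ has the presentation
\[ \langle\tilde\cD,t\mid[\tilde a,t]=1\text{ for }a\in\cA\rangle. \]
Moreover $(\cK,\cL)$ can be made an ordered pair, which is computable in the computable case.
\end{lemma}
\begin{proof}
Suppose that a group acts transitively on a set $\Omega$. Then its semidirect product with $\cF(\Omega)$ is obtained from it by adding one letter which commutes with a point stabilizer. Since $\cQ$ is finitely presented and the stabilizer of $1$ is finitely generated, $\cK$ is finitely presented. Under $\tilde\cD$, the orbit of $1$ is $O$ and its stabilizer is $\{\tilde a:a\in\cA\}$. So $\cL=\cF(O)\rtimes\tilde\cD$, and $\cL$ has the stated presentation.

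The group $\cQ$ is a product of free groups, so it has a computable bi-order. It preserves the Magnus order on $\cF(\cB)$. Hence the lexicographic order on $\cK$ is a computable bi-order.

To order $\cK/\cL$, consider the intermediate subgroup $\cL'=\cF(\cB)\rtimes\tilde\cD$. The map $(d,b)\mapsto b\alpha(d)^{-1}$ identifies $\cK/\cL'=\cQ/\tilde\cD$ with $\cB$. Under this identification $\cF(\cB)$ acts trivially, and $(d,b)$ acts by $c\mapsto bc\alpha(d)^{-1}$. So the bi-order of $\cB$ gives a $\cK$-invariant order on $\cK/\cL'$.

Since $O$ is $\tilde\cD$-invariant, killing the letters $t_c$ with $c\notin O$ defines a retraction $\cL'\to\cL$. Let $\cJ$ be its kernel. Then $\cL'/\cL$ is identified with $\cJ$, on which $\cJ$ acts by left multiplication and $\cL$ acts by conjugation. So the bi-order of $\cK$, restricted to $\cJ$, gives an $\cL'$-invariant order on $\cL'/\cL$.

Now put $k\cL<k'\cL$ if either $k\cL'<k'\cL'$, or $k\cL'=k'\cL'$ and $\cL<k^{-1}k'\cL$ in $\cL'/\cL$. This is a well-defined $\cK$-invariant linear order. If $O$ is computable then so is the retraction, and hence so is this order.
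\end{proof}

Let $\cS=(\cG*\langle s\rangle)*\langle s'\rangle$. We let $\tilde d$ and $t$ act on $\cS$ by the automorphisms which fix $\cG$ pointwise and satisfy
\begin{align*}
\tilde d&\colon\ s\mapsto s\,\theta(d),\quad s'\mapsto s', & t&\colon\ s\mapsto s,\quad s'\mapsto s's.
\end{align*}
Here $\theta(d)$ is read in $\cG$. If $a\in\cA$, then $\tilde a$ acts trivially by Lemma \ref{lem:eq}. So by Lemma \ref{lem:pair} we have defined an action of $\cL$. In the computable case the action is computable, since we can write an element of $\cL$ in terms of the generators by searching. Let
\[ \cE=\cK*_\cL(\cS\rtimes\cL). \]
The next argument is a form of Higman's rope trick \cite{Hig}.

\begin{lemma}\label{lem:rope}
$\cE$ is finitely presented.
\end{lemma}
\begin{proof}
We get a presentation of $\cE$ from a finite presentation of $\cK$ by adding the generators $Y_0\cup\{s,s'\}$, the relators $\cN$, and the finitely many relations
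\begin{align*}
\tilde d y\tilde d^{-1}&=y, & \tilde d s\tilde d^{-1}&=s\,\theta(d), & \tilde d s'\tilde d^{-1}&=s',\\
t y t^{-1}&=y, & t s t^{-1}&=s, & t s' t^{-1}&=s's,
\end{align*}
where $y\in Y_0$ and $d$ ranges over the basis of $\cD$. We show that the relators $\cN$ follow from the others.

Work in the group defined without them. By induction on the length of $d$, the relations in the first row hold for all $d\in\cD$. Let $a\in\cA$. Then
\[ (\tilde a t)s'(\tilde a t)^{-1}=s's\,\theta(a)\qquad\text{and}\qquad(t\tilde a)s'(t\tilde a)^{-1}=s's. \]
But $\tilde a t=t\tilde a$ holds in $\cK$, so $\theta(a)=1$. By Lemma \ref{lem:eq}, every element of $\cN$ has the form $\theta(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:emb}]
By Lemma \ref{lem:fg} it suffices to consider $\cG\leq\cS\leq\cE$, and $\cE$ is finitely presented by Lemma \ref{lem:rope}. Given an order on $\cG$, use Lemma \ref{lem:lambda} to extend it to $\cG*\langle s\rangle$, and then again to extend it to $\cS$.

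If we began with a bi-order, the result is $\cL$-invariant. Indeed, $\tilde d$ fixes $s'$ and acts on $\cG*\langle s\rangle$ as the order-preserving automorphism $\lambda_{\theta(d)}$. The letter $t$ acts as the automorphism $\lambda_s$ from the second application of the lemma.

By Lemmas \ref{lem:pair} and \ref{lem:induce}, the order extends to $\cE$. In the computable case all of these steps are effective, and $\cE$ is a computable group, so it has solvable word problem.
\end{proof}

\section{Ordering Free Products}\label{sec:free}

It remains to prove Lemmas \ref{lem:lambda} and \ref{lem:induce}. Both rest on the fact that a free product of ordered groups can be ordered in a canonical way. This goes back to Vinogradov \cite{Vin} and Bergman \cite{Ber}. We include a proof which makes the effectiveness clear.

\begin{lemma}\label{lem:free}
Let $I$ be a linearly ordered set and let $\cS_i$, $i\in I$, be left-ordered groups. Their free product $\cP$ has a left-order extending the given ones. If $I$ is a computable set and the groups are uniformly computable, this order is uniformly computable from the given orders.

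If the given orders are bi-orders, then so is the order on $\cP$. It is then preserved by any automorphism $\psi$ for which there is an order-preserving permutation $j$ of $I$ such that $\psi$ maps each $\cS_i$ order-isomorphically onto $\cS_{j(i)}$.
\end{lemma}
\begin{proof}
Order $\cV=\bigoplus_i\cS_i$ lexicographically, and let $\cF(I)$ have basis $t_i$, $i\in I$. Map $\cP$ into $\cV*\cF(I)$ by sending $g\in\cS_i$ to $t_igt_i^{-1}$. By the normal form theorem for free products, this is injective. We have
\[ \cV*\cF(I)=\cF(\cV\times I)\rtimes\cV, \]
where the basis element indexed by $(v,i)$ is $vt_iv^{-1}$. Order $\cV\times I$ lexicographically. The group $\cV$ acts on this set by left translation of the first coordinate, so it preserves the Magnus order on $\cF(\cV\times I)$. Give the semidirect product the lexicographic order, and pull it back to $\cP$. The result is a bi-order if the given orders are. It extends the given orders because $t_igt_i^{-1}$ projects to $g\in\cV$. Each step is effective.

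An automorphism $\psi$ as in the statement induces an order-preserving automorphism $\bar\psi$ of $\cV$. Extend $\bar\psi$ to $\cV*\cF(I)$ by $t_i\mapsto t_{j(i)}$. The extension restricts to $\psi$ on $\cP$. It permutes $\cV\times I$ by the order-preserving map $(v,i)\mapsto(\bar\psi(v),j(i))$, so it preserves the order.
\end{proof}

The step function in the next proof is a classical device; see \cite{NN}, and \cite{Dar} for its use with orders.

\begin{proof}[Proof of Lemma \ref{lem:lambda}]
For left-orders, apply Lemma \ref{lem:free}. Now let $\cS$ be bi-ordered. Form the restricted wreath product
\[ \cW=\Bigl(\bigoplus_{n\in\ZZ}\cS_n\Bigr)\rtimes\langle u\rangle,\qquad\cS_n=u^n\cS u^{-n}, \]
with its lexicographic bi-order, and order $\cW*\langle x\rangle$ by Lemma \ref{lem:free}. Embed $\cS*\langle s\rangle$ in $\cW*\langle x\rangle$ by identifying $\cS$ with $\cS_0$ and sending $s$ to $xu$. This is injective because $\cW*\langle x\rangle=\cW*\langle xu\rangle$. Pulling back gives a bi-order which extends that of $\cS$ and is uniformly computable from it.

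By Lemma \ref{lem:free}, each order-preserving automorphism of $\cW$ extends to an order-preserving automorphism of $\cW*\langle x\rangle$ fixing $x$. So it suffices to show that the automorphisms in the statement are induced by order-preserving automorphisms of $\cW$.

An order-preserving automorphism of $\cS$ acts on $\cW$ coordinatewise, fixing $u$. This preserves the order and fixes $xu$, as required.

For $\lambda_g$, let $h$ be the element of the unrestricted product $\prod_n\cS_n$ whose $n$th coordinate is $g$ for $n\geq1$ and $1$ for $n\leq0$. Conjugation by $h$ fixes $\cS_0$ pointwise and sends $u$ to $u(u^{-1}hu)h^{-1}=ug$. So it restricts to an automorphism of $\cW$. This automorphism is trivial on the quotient $\langle u\rangle$ and is inner on each $\cS_n$, so it preserves the order. It sends $xu$ to $xug$, and hence induces $\lambda_g$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:induce}]
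Let $I$ be a set of representatives for $\cK/\cL$ which contains $1$, ordered as $\cK/\cL$ is. Let $\cP$ be the free product of copies $\cS_i=\{g_i:g\in\cS\}$ of $\cS$, for $i\in I$. The group $\cK$ acts on $\cP$ by
\[ k\cdot g_i=(l\cdot g)_j,\qquad\text{where $ki=jl$ with $j\in I$ and $l\in\cL$}. \]
There are homomorphisms $\cE\to\cP\rtimes\cK$ and $\cP\rtimes\cK\to\cE$ which are the identity on $\cK$ and are given by $g\mapsto g_1$ and $g_i\mapsto igi^{-1}$ respectively. They are mutually inverse, so $\cE=\cP\rtimes\cK$.

Copy the given order on $\cS$ to each $\cS_i$, order $\cP$ by Lemma \ref{lem:free}, and order $\cE$ lexicographically. This gives a left-order extending that of $\cS$. If the order on $\cS$ is an $\cL$-invariant bi-order, then each $k\in\cK$ acts on $\cP$ by an automorphism of the kind described in Lemma \ref{lem:free}. So we get a bi-order on $\cE$.

If the pair is computable, then membership in $\cL$ is decidable and we can take $I$ computable. When $\cS$ and the action of $\cL$ are also computable, so are $\cP$ and the action of $\cK$. The whole construction is then effective.
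\end{proof}

\section{Finitely Generated Metabelian Groups}

In this section we prove Theorem \ref{thm:metab}. Finitely generated metabelian groups have solvable word problem \cite{Hall}. We also use standard consequences of the theory of Gr\"obner bases. A finitely generated module over a finitely generated commutative $\QQ$-algebra is computable and has a computable $\QQ$-basis. Membership in its submodules is decidable, and ideal quotients can be computed. None of our algorithms needs to be uniform in the group.

Let $\cQ$ be a free abelian group of finite rank. By an \emph{invariant order} on a $\QQ\cQ$-module we mean an order on its additive group which is preserved by $\cQ$.

For a homomorphism $v\colon\cQ\to\ZZ$ and a non-zero $f\in\QQ\cQ$, let $\init_v(f)$ be the sum of the terms of $f$ on whose monomials $v$ is least. Every ideal $\fp$ has a finite subset $U$ with the following property: for every $v$, the elements $\init_v(f)$ with $f\in U$ generate the same ideal as the elements $\init_v(f)$ with $f\in\fp$. Such a set is obtained from a universal Gr\"obner basis of the homogenization of $\fp$; see \cite[Chapter 1]{Stu}.

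The first half of the next proof is close to the criterion of Einsiedler and Tuncel \cite{ET} for an ideal to contain a polynomial with positive coefficients.

\begin{lemma}\label{lem:domain}
Let $\fp$ be a prime ideal of $\QQ\cQ$. If $\Lambda=\QQ\cQ/\fp$ has an invariant order, then it has a computable invariant order.
\end{lemma}
\begin{proof}
We may assume that $1>0$, so that each $q\in\cQ$ is positive in $\Lambda$. Write $q\ll q'$ if $nq<q'$ for all $n\geq1$. The elements of $\cQ$ which lie between two positive rationals form a subgroup $\cQ_0$, and $\ll$ induces a group order on $\cQ/\cQ_0$.

An element $f\in\Lambda$ lying between two rationals has a standard part $\st(f)=\sup\{r\in\QQ:r<f\}$, and $\st$ is $\QQ$-linear. By invariance of the order, $\st$ restricts to a homomorphism $\cQ_0\to\RR_{>0}$. Extend this to a homomorphism $\xi\colon\cQ\to\RR_{>0}$, and then linearly to $\QQ\cQ$.

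For non-zero $f\in\fp$, let $f^*$ be the sum of the terms whose monomials are $\ll$-maximal. Dividing $f$ by one of these monomials and taking standard parts, we see that $\xi(f^*)=0$. A finite subset of an ordered abelian group of finite rank can be mapped in a strictly order-preserving way by a homomorphism to $\ZZ$. So we can choose $v\colon\cQ\to\ZZ$ such that $\init_v(f)=f^*$ for all $f$ in the finite set $U$ above. It follows that
\begin{equation}\label{eq:zero}
\xi(\init_v(f))=0\quad\text{for all non-zero $f\in\fp$}.
\end{equation}
This amounts to finitely many polynomial equations over $\QQ$ in the values of $\xi$ on a basis. By Tarski's transfer principle, we may replace $\xi$ by a homomorphism with positive real algebraic values which still satisfies \eqref{eq:zero}. We now discard the original order and build a new one from $v$ and $\xi$.

Suppose first that $v\neq0$. Rescale $v$ to be onto, and choose $t\in\cQ$ with $v(t)=1$. Let $S$ be the subalgebra of $\Lambda$ generated by $\ker v$ and $t$, so that $\Lambda=S[t^{-1}]$. By \eqref{eq:zero}, there is a ring homomorphism $\chi\colon S\to\RR$ which agrees with $\xi$ on $\ker v$ and sends $t$ to $0$. Its image is a real number field $k$, and its kernel is a maximal ideal $\fm$. In the localization $S_\fm$, put $I_j=tS_\fm+\fm^jS_\fm$ for $j\geq0$. Each $I_j/I_{j+1}$ is a finite-dimensional $k$-vector space. Compute a basis for it, and order it lexicographically using the order of $k\subseteq\RR$.

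Let $f\in\Lambda$ be non-zero. By Krull's intersection theorem in $S_\fm$, there is a unique $n\in\ZZ$ such that $g=t^{-n}f$ lies in $S_\fm\setminus tS_\fm$. By the same theorem in $S_\fm/tS_\fm$, there is a unique $j$ with $g\in I_j\setminus I_{j+1}$. Declare $f$ positive if the image of $g$ in $I_j/I_{j+1}$ is positive.

A sum of two positive elements is positive: the one with the lexicographically smaller pair $(n,j)$ determines the sign, and if the pairs agree we add two positive vectors. Multiplication by $t$ changes only $n$. Multiplication by $q\in\ker v$ multiplies the image of $g$ by $\xi(q)>0$. So we have an invariant order.

For $a\in S$ and an ideal $J$ of $S$, we have $a\in JS_\fm$ if and only if $(J:a)\not\subseteq\fm$, and this is decidable. So we can find $n$ and $j$. We then find the coordinates of $g$ in $I_j/I_{j+1}$ by searching. Thus the order is computable.

If $v=0$, use the same construction with $S=\Lambda$, $I_j=\fm^jS_\fm$, and $g=f$.
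\end{proof}

\begin{lemma}\label{lem:module}
If a finitely generated $\QQ\cQ$-module $V$ has an invariant order, then it has a computable invariant order.
\end{lemma}
\begin{proof}
Suppose that $V\neq0$. Choose $\fp$ maximal among the annihilators of non-zero elements. Then $\fp$ is prime, and $\Lambda=\QQ\cQ/\fp$ embeds in $V$. By Lemma \ref{lem:domain}, $\Lambda$ has a computable invariant order.

Let $V_1=\{x\in V:\fp x=0\}$. By the maximality of $\fp$, this is a non-zero finitely generated torsion-free $\Lambda$-module. So it embeds in some $\Lambda^r$, and has a computable invariant order. If $f_1,\ldots,f_m$ generate $\fp$, then $x\mapsto(f_1x,\ldots,f_mx)$ embeds $V/V_1$ in $V^m$. So $V/V_1$ again has an invariant order, and we can repeat the argument with it.

As $V$ is Noetherian, we obtain a finite chain of submodules from $0$ to $V$ whose quotients have computable invariant orders. Order $V$ lexicographically.
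\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metab}]
Let $\cA=[\cG,\cG]$, and let $\cG_0/\cA$ be the torsion subgroup of $\cG/\cA$. Then $\cG_0/\cA$ is finite, $\cQ=\cG/\cG_0$ is free abelian of finite rank, and membership in $\cA$ and in $\cG_0$ is decidable. Both subgroups are finitely generated as normal subgroups, because the quotients are finitely presented. An element of either can be written as a product of conjugates of these generators and their inverses by searching.

Suppose that $\cG$ is bi-orderable. In a bi-orderable group, two elements commute if some non-zero powers of them do. So $\cG_0$ is abelian. It embeds computably in the finitely generated $\QQ\cQ$-module $\cG_0\otimes\QQ$, which inherits an invariant order from $\cG$. Lemma \ref{lem:module} gives a computable invariant order on this module, and the lexicographic order on $\cG$ is then a computable bi-order.

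Now suppose only that $\cG$ is left-orderable. By Chiswell and Kropholler \cite{CK}, a solvable left-orderable group is locally indicable: each non-trivial finitely generated subgroup maps onto $\ZZ$. The group $\cA$ is torsion-free, and it embeds computably in the finitely generated $\QQ[\cG/\cA]$-module $\cA\otimes\QQ$. This module has a computable $\QQ$-basis. So $\cA$ has a computable order, which need not be invariant under conjugation.

Given $\cG_i\leq\cG_0$, let $\cA_i=\cA\cap\cG_i$ and $\Phi_i=\cG_i/\cA_i$. Let $\cG_{i+1}$ be the kernel of the transfer homomorphism $\cG_i\to\cA_i$. This homomorphism is computed from a finite transversal, and it sends $a\in\cA_i$ to the product of its translates under $\Phi_i$.

The finite groups $\Phi_i$ decrease, so for some $i$ the group $\cG_{i+1}$ maps onto $\Phi_i$. Let $\cH$ be any finitely generated subgroup of $\cG_{i+1}$ which maps onto $\Phi_i$. For each $a\in\cH\cap\cA$, the transfer of $a$ is trivial, and it is a product of $|\Phi_i|$ conjugates of $a$ in $\cH$. So every homomorphism $\cH\to\ZZ$ vanishes on the finite-index subgroup $\cH\cap\cA$, and is therefore zero. By local indicability, $\cH$ is trivial. Every element of $\cG_{i+1}$ lies in such an $\cH$, so $\cG_{i+1}$ is trivial.

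Each quotient in the series $\cG\geq\cG_0\geq\cdots\geq\cG_{i+1}=1$ embeds computably in $\cQ$ or in $\cA$. The resulting lexicographic order is a computable left-order on $\cG$.
\end{proof}

\end{document}
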